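# A short proof of the Christoffel formula for matrix biorthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Fernández, Ariznabarreta, García-Ardila, Mañas and Marcellán gave quasideterminant formulas for the two biorthogonal families and the norms of a matrix pairing perturbed by a monic matrix polynomial $W$ of degree $N$. We show that all three formulas come from one linear relation, satisfied by the expansion coefficients of every multiple of $W$. Solving it for the first $N$ coefficients that occur gives the first family and the norms. Solving it for the last coefficient gives the second family. The proof uses no connection matrices, no perturbed Christoffel–Darboux kernel and no divisibility theorem.

## 1. The theorem

### Pairings

All polynomials have complex matrix coefficients, and $F_a$ denotes the coefficient of $x^a$ in a general polynomial $F$. Given arbitrary matrices $M_{ab}\in\mathbb C^{p\times p}$, $a,b\ge0$, put

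$$
(F,G)=\sum_{a,b}F_aM_{ab}G_b .
$$

Polynomials are $p\times p$, except that $G$ may have any number of columns. We have $(AF,GB)=A(F,G)B$ for constant matrices $A,B$.

The sesquilinear form of [1] is $\langle F,G\rangle=(F,G^\top)$. For a matrix of measures, $(F,G)=\int F\,d\mu\,G$. We assume no symmetry, positivity or Hankel structure, so the Toda setting of [1, §5] is included.

A *biorthogonal system* consists of monic polynomials $P_j,Q_j$ of degree $j$ and invertible matrices $H_j$, for $j\ge 0$, such that

$$
(P_i,Q_j)=\delta_{ij}H_j .
$$

In the notation of [1], $P_j=P_j^{[1]}$ and $Q_j=(P_j^{[2]})^\top$.

Let $W$ be monic of degree $N\ge1$. The perturbed pairing is

$$
(F,G)_W=(FW,G),
$$

and its biorthogonal system is written $\hat P_j,\hat Q_j,\hat H_j$. The standing hypothesis of [1] is that both systems exist. It is phrased there as the existence of two Gauss–Borel factorizations.

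### Spectral data

As in [1], fix a canonical set of Jordan chains at each zero $x_i$ of $\det W$. Let $\kappa_{ij}$ be the length of the $j$-th chain at $x_i$, so that $\sum_{i,j}\kappa_{ij}=Np$. Let $v_{ij}(x)$ be the vector polynomial whose Taylor coefficients at $x_i$ are the vectors of that chain. The equations defining a Jordan chain say exactly that $(x-x_i)^{\kappa_{ij}}$ divides $Wv_{ij}$.

Let $\pi(F)$ be the $p\times Np$ matrix with columns

$$
(Fv_{ij})^{(r)}(x_i),\qquad 0\le r<\kappa_{ij}.
$$

The map $\pi$ is additive. Since $(x-x_i)^{\kappa_{ij}}$ also divides $FWv_{ij}$, it satisfies

$$
\pi(AF)=A\,\pi(F)\quad(A\text{ constant}),\qquad \pi(FW)=0. \tag{1}
$$

Put

$$
\pi_j=\pi(P_j),\qquad
\Pi_k=\begin{bmatrix}\pi_k\\ \vdots\\ \pi_{k+N-1}\end{bmatrix},\qquad
\gamma_k(x)=\sum_{j=0}^kQ_j(x)H_j^{-1}\pi_j .
$$

The square matrix $\Pi_k$ is the $\Pi_{k,N}$ of [1]. Likewise $\gamma_k$ is the polynomial defined there: $\gamma_k(y)$ is $\pi$ applied in $x$ to the kernel $K_k(x,y)=\sum_{j\le k}Q_j(y)H_j^{-1}P_j(x)$.

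**Theorem 1** ([1, Theorem 2]). *Suppose both biorthogonal systems exist. Let $k\ge0$ and suppose that $\Pi_k$ is invertible. Then $\Pi_{k+1}$ is invertible, and*

$$
\hat P_kW=P_{k+N}-\pi_{k+N}\,\Pi_k^{-1}\begin{bmatrix}P_k\\ \vdots\\ P_{k+N-1}\end{bmatrix}, \tag{A}
$$

$$
\hat Q_k\hat H_k^{-1}=-\gamma_k\,\Pi_{k+1}^{-1}\begin{bmatrix}0\\ \vdots\\ 0\\ I\end{bmatrix}, \tag{B}
$$

$$
\hat H_k=-\pi_{k+N}\,\Pi_k^{-1}\begin{bmatrix}H_k\\ 0\\ \vdots\\ 0\end{bmatrix}. \tag{C}
$$

The right-hand sides are the three last quasideterminants of [1], written out using $\Theta_*\left[\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right]=d-ca^{-1}b$.

## 2. Earlier proofs and what is new

For a scalar measure, (A) is Christoffel's formula of 1858 [11, Theorem 2.5]. The scalar case $N=1$ of (B) is the classical fact that the kernel polynomials $K_k(a,\cdot)$ are orthogonal for $(x-a)\,d\mu$ [4, Chapter I, §7]. Scalar bilinear forms are treated in [3], and scalar biorthogonal formulas are verified by direct pairing in [5, §2.3]. Kozhan and Vaktnäs [7] treat multiple orthogonality with a scalar factor.

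For a matrix factor $W$, I know of two methods.

**Gauss–Borel factorization.** The proof in [1] has four stages.

1. It builds two semi-infinite connection matrices from the factorizations of the two moment matrices.
2. It relates these matrices and deduces that they are banded.
3. It truncates them and tracks an $N\times N$ block boundary term, to obtain a connection formula between the original and perturbed kernels [1, Theorem 1].
4. It evaluates the connection formulas on the Jordan chains.

Stage 3 is the longest, and (B) rests on it. The factorization method is developed further in [2, 8, 10]. In particular, Mañas and Rojas [10] extend it to mixed multiple orthogonality. They also prove an existence criterion, using the divisibility theorem for matrix polynomials [6, Corollary 7.11].

**Block elimination.** Mañas [9] treats the much more general problem of two-sided rational perturbations on algebraic supports. He describes the images of finite polynomial spaces by complete systems of divisibility and degree constraints, and then eliminates to obtain bordered determinants. On the line, a further step expresses the constraints through Jordan chains.

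**This note.** The contribution is the proof in Section 3, and chiefly its derivation of (B). The argument for (A) and (C) is the classical expansion argument, which also underlies [1], with the connection matrices removed. The new point is that the same relation, written for an arbitrary multiple $FW$ rather than only for $\hat P_kW$, already contains (B). This has three consequences.

- Stages 1–3 are not needed, and no auxiliary theorem replaces them.
- We use only the immediate fact that $\pi$ vanishes on multiples of $W$. We never need the converse, which is the divisibility theorem.
- All $k\ge0$ are treated alike, and $\Pi_{k+1}$ is proved invertible. In the arXiv version of [1], (B) is derived for $k\ge N$ and this invertibility is assumed.

## 3. Proof of Theorem 1

We use only (1) and expansion in a biorthogonal system: if $F$ and $G$ have degree at most $m$, then

$$
F=\sum_{j=0}^m(F,Q_j)H_j^{-1}P_j,\qquad
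G=\sum_{j=0}^mQ_jH_j^{-1}(P_j,G). \tag{2}
$$

Indeed, expansions in the $P_j$ and in the $Q_j$ exist because these polynomials are monic, and pairing identifies the coefficients. Comparing coefficients of $x^m$ gives $(P_m,G)=H_mG_m$. The same statements hold for the perturbed system.

**The relation.** Let $\deg F\le k$. By (2),

$$
FW=\sum_{j=0}^{k+N}c_jP_j,\qquad c_j=(F,Q_j)_W\,H_j^{-1},\qquad c_{k+N}=F_k, \tag{3}
$$

where the last equality holds because $W$ is monic. Applying $\pi$ gives

$$
\sum_{j=0}^{k+N}c_j\pi_j=0. \tag{$*$}
$$

**Proof of (A) and (C).** Take $F=\hat P_k$. For $j\le k$ we have $(\hat P_k,Q_j)_W=\delta_{jk}\hat H_k$, since $Q_j$ is monic of degree $j$. Hence $c_j=0$ for $j<k$ and $c_k=\hat H_kH_k^{-1}$, so $(*)$ reads

$$
[c_k,\dots,c_{k+N-1}]\,\Pi_k+\pi_{k+N}=0. \tag{4}
$$

Thus $[c_k,\dots,c_{k+N-1}]=-\pi_{k+N}\Pi_k^{-1}$. Substituting this row in (3) gives (A), and its first block gives (C).

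Since $c_k$ is invertible, (4) can be solved for $\pi_k$ as well as for $\pi_{k+N}$. So $\Pi_k$ and $\Pi_{k+1}$ have the same row space, and $\Pi_{k+1}$ is invertible.

**Proof of (B).** Now let $F$ be any polynomial of degree at most $k$. By the definition of $\gamma_k$, the terms of $(*)$ with $j\le k$ add up to $(F,\gamma_k)_W$. So $(*)$ reads

$$
(F,\gamma_k)_W+[c_{k+1},\dots,c_{k+N}]\,\Pi_{k+1}=0 .
$$

Solve for the last block, $c_{k+N}=F_k$. Writing $R_k$ for the right-hand side of (B), we get

$$
(F,R_k)_W=F_k\qquad\text{whenever }\deg F\le k. \tag{5}
$$

In particular, $(\hat P_j,R_k)_W=\delta_{jk}I$ for $j\le k$. Since $\deg R_k\le k$, expansion (2) in the perturbed system gives $R_k=\hat Q_k\hat H_k^{-1}$. ∎

## 4. Either hypothesis implies the other

The proof of Theorem 1 is complete. That theorem assumes both that the perturbed system exists and that $\Pi_k$ is invertible. The same computation shows that either assumption, made in all degrees, suffices. This is the block analogue of the criterion in [10, Theorem 5.2], obtained here without the divisibility theorem.

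**Proposition 2.** *Suppose the original biorthogonal system exists. Then the perturbed system exists if and only if every $\Pi_k$ is invertible.*

*Proof.* Suppose every $\Pi_k$ is invertible. The derivation of (5) used only the original system and $\Pi_{k+1}^{-1}$, so (5) holds for every $k$. Hence the block matrix $\big[(x^aI,R_b)_W\big]_{0\le a,b<n}$ is lower unitriangular. This matrix is the product of

$$
\hat M_{[n]}=\big[(x^aI,x^bI)_W\big]_{0\le a,b<n}
$$

and the square matrix of coefficients of $R_0,\dots,R_{n-1}$. So every $\hat M_{[n]}$ is invertible.

The linear equations $(\hat P_n,x^aI)_W=0=(x^aI,\hat Q_n)_W$, for $a<n$, therefore have unique monic solutions of degree $n$. The matrix $\hat H_n=(\hat P_n,\hat Q_n)_W$ is the Schur complement of $\hat M_{[n]}$ in $\hat M_{[n+1]}$, so it is invertible. This gives the perturbed system.

Conversely, suppose the perturbed system exists. Equation (4) was derived without inverting $\Pi_k$, so all the $\Pi_k$ have the same row space. It remains to show that $\Pi_0$ is invertible. This is a standard property of Jordan pairs [6], and we include a direct proof.

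Let $\Pi_0u=0$, where $u=(u_{ijr})$ is indexed like the columns of $\pi$. Long division by the monic polynomial $W$ writes any $F$ as $SW+\sum_{j<N}a_jP_j$, with constant matrices $a_j$. By (1), $\pi(F)u=0$ for every $F$.

Suppose $u\ne0$. Choose $i$ for which some $u_{ijr}\neq0$, and take $r$ maximal for this $i$. Put

$$
f(x)=(x-x_i)^r\prod_{l\ne i}(x-x_l)^{Np}.
$$

The columns of $\pi(fI)$ belonging to the points $x_l\ne x_i$ vanish. So do those at $x_i$ of order less than $r$. Those at $x_i$ of order greater than $r$ are multiplied by zero entries of $u$. Therefore

$$
0=\pi(fI)\,u=f^{(r)}(x_i)\sum_{j:\ \kappa_{ij}>r}u_{ijr}\,v_{ij}(x_i).
$$

But $f^{(r)}(x_i)\ne0$, and the eigenvectors $v_{ij}(x_i)$ of a canonical set at $x_i$ are linearly independent by definition. This is a contradiction. ∎

## 5. Two remarks

**Invertible leading coefficient.** Suppose $W$ has an invertible leading coefficient $L$ in place of $I$. The only change in (3) is that $c_{k+N}=F_kL$. The same proof then shows that the right-hand sides of (A), (B) and (C) equal $L^{-1}\hat P_kW$, $\hat Q_k\hat H_k^{-1}L$ and $L^{-1}\hat H_k$, respectively.

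**Jordan chains are optional.** Section 3 applies to any additive map $\pi$ into $\mathbb C^{p\times Np}$ satisfying (1). For example, write $F=SW+T$ with $\deg T<N$ and take $\pi(F)=[T_0,\dots,T_{N-1}]$. Remainder coordinates are also used in [9]. With this choice $\Pi_0$ is block unitriangular, so Proposition 2 holds as well. Formulas (A)–(C) then involve no eigenvalues, and they hold with the same proof over any field.

## References

1. C. Álvarez-Fernández, G. Ariznabarreta, J. C. García-Ardila, M. Mañas and F. Marcellán, *Christoffel transformations for matrix orthogonal polynomials in the real line and the non-Abelian 2D Toda lattice hierarchy*, Int. Math. Res. Not., doi:10.1093/imrn/rnw027; arXiv:1511.04771. Numbering refers to the arXiv version.
2. C. Álvarez-Fernández, G. Ariznabarreta, J. C. García-Ardila, M. Mañas and F. Marcellán, *Transformation theory and Christoffel formulas for matrix biorthogonal polynomials on the real line*, arXiv:1605.04617.
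3. M. I. Bueno and F. Marcellán, *Polynomial perturbations of bilinear functionals and Hessenberg matrices*, Linear Algebra Appl. 414 (2006), 64–83.
4. T. S. Chihara, *An Introduction to Orthogonal Polynomials*, Gordon and Breach, 1978.
5. S. Delvaux, *Average characteristic polynomials in the two-matrix model*, arXiv:1009.2447.
6. I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials*, Academic Press, 1982.
7. R. Kozhan and M. Vaktnäs, *Christoffel transform and multiple orthogonal polynomials*, arXiv:2407.13946.
8. M. Mañas, *Revisiting biorthogonal polynomials. An LU factorization discussion*, arXiv:1907.04280.
9. M. Mañas, *Bilateral Christoffel–Geronimus–Uvarov formulas for mixed-type orthogonality on algebraic supports*, arXiv:2611.00457.
10. M. Mañas and M. Rojas, *General Christoffel perturbations for mixed multiple orthogonal polynomials*, arXiv:2405.11630.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
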